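\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fE{\mathfrak{E}}
\newcommand\eps{\varepsilon}
\newcommand{\q}{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[K3 surfaces of degree 6 and 8]{GIT moduli of K3 surfaces of degree 6 and 8 via the holomorphic two-form}
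\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Tian on complete intersection K3 surfaces of degree $6$ and $8$: those with simple singularities are GIT stable, their periods fill out the complement of three Noether--Lefschetz divisors, and the GIT quotient is not Looijenga's compactification of this complement. In both degrees, stability follows from one inequality, proved by following the holomorphic two-form along a one-parameter subgroup. No classification of destabilizing subgroups or of singularities is needed. The two compactifications are shown to differ even as abstract varieties.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\CC$. A primitive quasi-polarization of degree $2\ell>0$ on a K3 surface $S$ is a nef line bundle $L$, indivisible in $\Pic(S)$, with $L^2=2\ell$. The period map identifies the moduli space of such pairs $(S,L)$ with a $19$-dimensional arithmetic quotient $\cF_{2\ell}=\Gamma_{2\ell}\backslash\DD$.

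In low degree, geometric invariant theory (GIT) gives a second model of this space, studied by Shah in degrees $2$ and $4$ \cite{Sh80,Sh81} and by Li and Tian in degrees $6$ and $8$ \cite{LT21}. In the last two cases the parameter space $P$ and the group $G$ are
\[
\begin{array}{lll}
\ell=3: & P=|\cO_Q(3)|, & G=SO(Q),\\[2pt]
\ell=4: & P=Gr\bigl(3,H^0(\PP^5,\cO(2))\bigr), & G=SL_6,
\end{array}
\]
where $Q\subset\PP^4$ is a fixed smooth quadric. Let $\cU\subset P$ be the open set of points that define a surface with at worst simple (that is, ADE) singularities. Put $\overline{\cM}_{2\ell}=P^{ss}\q G$.

To compare the two models one uses the Noether--Lefschetz divisors $D^{2\ell}_{d,1}\subset\cF_{2\ell}$. A pair $(S,L)$ lies on $D^{2\ell}_{d,1}$ when $\Pic(S)$ has a primitive sublattice $\ZZ L+\ZZ e$ with $e^2=0$ and $e\cdot L=d$. Write
\[
\cF^\circ_{2\ell}=\cF_{2\ell}\setminus\bigl(D^{2\ell}_{1,1}\cup D^{2\ell}_{2,1}\cup D^{2\ell}_{3,1}\bigr),
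\]
and let $\widehat{\cF}_{2\ell}$ be Looijenga's compactification of $\cF^\circ_{2\ell}$ \cite{Lo03}. The purpose of this paper is to give a simpler proof of the main theorem of Li and Tian.

\begin{theorem}[{\cite[Theorem 1.1]{LT21}}]\label{main}
Let $\ell=3$ or $4$.
\begin{enumerate}
\item Every point of $\cU$ is GIT stable.
\item The period map extends to $\cM_{2\ell}=\cU/G$ and maps it isomorphically onto $\cF^\circ_{2\ell}$.
\item The varieties $\overline{\cM}_{2\ell}$ and $\widehat{\cF}_{2\ell}$ are not isomorphic.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (3) excludes all isomorphisms, whether or not they extend the period map. The list of boundary components of $\overline{\cM}_6$ is a separate theorem of \cite{LT21}, which is neither used nor reproved here.
\end{remark}

Most of the work in the original proof goes into (1). Li and Tian treat the two degrees separately. They enumerate the maximal non-stable families (three in degree $6$, and four in degree $8$ after a preliminary case analysis) and compute the singularities in each family. We replace all of this by Proposition \ref{key}: for any non-constant weights on the coordinates, the weighted orders of the equations add up to less than the sum of the weights. Apart from normality, the only property of simple singularities used in its proof is that the two-form of the surface is regular on a resolution.

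Several earlier results are close to this inequality. For one equation, it corresponds to the bound on the log canonical threshold by weights \cite[\S 8]{Ko97}, which Hacking \cite{Ha04} and Kim--Lee \cite{KL04} applied to GIT. Park \cite{Pa25} gives a sharper criterion for hypersurfaces through the minimal exponent. Byun and Lee \cite{BL15} prove that semi-log canonical cubic sections of $Q$ are semistable, again by listing maximal sets of monomials. Hattori--Zanardini \cite{HZ22} and Papazachariou \cite{Pap22} relate the stability of linear systems to log canonical thresholds. For a non-stable net of quadrics in $\PP^5$, the threshold criterion of \cite{HZ22} gives generators with $\operatorname{lct}(\PP^5,Q_1+Q_2+Q_3)\le 1$. This holds for every net, so it does not yield (1). The idea of testing a component of the central fibre of a degeneration against the canonical class is taken from the work of Ross--Thomas \cite[\S 8]{RT07} and Odaka \cite{Od12} on slope stability and K-stability of Calabi--Yau varieties. Here it is applied directly to the equations, where it reduces to the chain rule.

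For (2) and (3) we keep the strategy of \cite{LT21} and its outside inputs: the Torelli theorem, Saint-Donat's theorems on linear systems, and Looijenga's description of his boundary strata. These are stated below, and no result of \cite{LT21} is assumed. Section \ref{sec:NL} identifies the K3 surfaces that occur in $\cU$. Section \ref{sec:GIT} proves (1) and (2); the proof of (1) is independent of Section \ref{sec:NL}. Section \ref{sec:Lo} proves (3).

\section{Noether--Lefschetz divisors and projective models}\label{sec:NL}

\subsection{Periods}
Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$, and let $h\in\Lambda$ be primitive with $h^2=2\ell$. The pair $(\Lambda,h)$ is unique up to isometry. The lattice $\Lambda_{2\ell}=h^\perp$ has signature $(2,19)$ and contains a hyperbolic plane. Put $V=\Lambda_{2\ell}\otimes\CC$. The domain $\DD$ is one of the two conjugate components of
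\[
\{[z]\in\PP(V)\mid z^2=0,\ z\cdot\bar z>0\},
\]
and $\Gamma_{2\ell}$ is the group of isometries of $\Lambda$ that fix $h$ and preserve $\DD$. We use the Torelli theorem, the surjectivity of the period map, and the theorems of Baily--Borel and Borel in the following form.

\begin{theorem}[{see \cite[Chapters 6 and 7]{Hu16}}]\label{torelli}
The quotient $\cF_{2\ell}=\Gamma_{2\ell}\backslash\DD$ is a normal quasi-projective variety. Taking periods is a bijection from the set of isomorphism classes of primitively quasi-polarized K3 surfaces of degree $2\ell$ onto $\cF_{2\ell}$. The period map of a smooth family of such surfaces is holomorphic, and it is algebraic for an algebraic family over a smooth base.
\end{theorem}

Recall also that a surface with period $[z]$ has Picard lattice $z^\perp\cap\Lambda$.

\subsection{Elliptic curves of low degree}
Elliptic curves below are smooth and irreducible. On a K3 surface, each of them moves in a base point free pencil.

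\begin{proposition}[{Saint-Donat \cite[\S\S 2--3 and 5--8]{Sa74}}]\label{SD}
Let $N$ be a nontrivial nef line bundle on a projective K3 surface $S$.
\begin{enumerate}[\rm(a)]
\item If $N^2=0$, then $N$ is a multiple of the class of an elliptic curve.
\item If $N^2>0$, then $h^0(N)=2+N^2/2$, and $|N|$ is base point free unless $E\cdot N=1$ for some elliptic curve $E$.
\item Suppose that $N$ is primitive, $N^2\ge4$, and $E\cdot N\geq3$ for all elliptic curves $E$. Then $|N|$ maps $S$ birationally onto a projectively normal surface $X$ with at worst simple singularities, and $S\to X$ is the minimal resolution.
\item If in {\rm(c)} we have $N^2=8$ and $E\cdot N\ge4$ for all elliptic curves $E$, then the ideal of $X$ is generated by quadrics.
\end{enumerate}
\end{proposition}

From now on $\ell=3$ or $4$.

\begin{lemma}\label{special}
For a nef line bundle $L$ on $S$ with $L^2=2\ell$, the following are equivalent:
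\begin{enumerate}[\rm(i)]
\item some $e\in\Pic(S)$ has $e^2=0$ and $1\le e\cdot L\le3$;
\item some divisor $D$ has $h^0(D)\ge2$ and $D\cdot L\le3$;
\item some elliptic curve $E$ has $E\cdot L\le3$.
\end{enumerate}
If $L$ is primitive, they hold exactly when $(S,L)\notin\cF^\circ_{2\ell}$.
\end{lemma}

\begin{proof}
Riemann--Roch gives (i)$\Rightarrow$(ii), since $-e$ is not effective. Given (ii), the moving part $M$ of $|D|$ is nef and $M\cdot L\le3$. The Hodge index theorem gives $M^2\le 9/(2\ell)<2$. So $M^2=0$, and (iii) follows from Proposition \ref{SD}(a). An elliptic curve has $E^2=0$, hence $E\cdot L>0$ by the Hodge index theorem. This gives (iii)$\Rightarrow$(i).

Let $L$ be primitive. Points of the three divisors satisfy (i) by definition. Conversely, take $e$ as in (i) and put $d=e\cdot L$. If $\ZZ L+\ZZ e$ is primitive, then $(S,L)\in D^{2\ell}_{d,1}$. If not, its saturation is unimodular, because its discriminant is $-d^2$ with $d\le 3$. The saturation is then a hyperbolic plane, and in a standard isotropic basis $L=ae_1+be_2$ with $a,b$ positive and coprime. Since $ab=\ell$ is a prime power, $a$ or $b$ equals $1$. Hence $(S,L)\in D^{2\ell}_{1,1}$.
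\end{proof}

\subsection{Complete intersection models}

\begin{proposition}\label{models}
If $X\in\cU$, then its minimal resolution $S$, with the pullback $L$ of $\cO_X(1)$, is a point of $\cF^\circ_{2\ell}$, and $X$ is the image of $S$ under $|L|$. Every point of $\cF^\circ_{2\ell}$ arises in this way.
\end{proposition}

\begin{proof}
Let $X\in\cU$. As a normal complete intersection, $X$ is irreducible and linearly normal, with $H^1(\cO_X)=0$. By adjunction $\omega_X\cong\cO_X$. Its singularities are simple, so $S$ is a K3 surface and $X$ is its image under $|L|$.

Suppose that $S$ has an elliptic curve of degree at most $3$. A general member of its pencil maps birationally to a curve of geometric genus one and degree at most $3$, that is, to a plane cubic. Every quadric containing $X$ then contains the plane of this cubic. This is impossible: for $\ell=3$ the smooth quadric $Q$ contains no plane, and for $\ell=4$ the plane would lie in $X$.

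By Lemma \ref{special}, it remains to see that $L$ is primitive. Otherwise $\ell=4$ and $L=2B$ with $B^2=2$. By Proposition \ref{SD}(b) and the last paragraph, $|B|$ defines a morphism of degree two onto $\PP^2$. The pullbacks of conics fill the six-dimensional space $H^0(L)$. So $|L|$ is not birational, a contradiction.

Conversely, let $(S,L)\in\cF^\circ_{2\ell}$. By Lemma \ref{special}, Proposition \ref{SD}(c) applies and gives a surface $X\subset\PP^{\ell+1}$ of degree $2\ell$ with at worst simple singularities. If $\ell=4$, then $X$ lies on exactly $21-h^0(2L)=3$ independent quadrics, and they generate its ideal by Proposition \ref{SD}(d).

If $\ell=3$, then $h^0(2L)=14<15$ and $h^0(3L)=29<35-5$. So $X$ lies on a quadric $q=0$ and on a cubic $f=0$ with $q\nmid f$. The quadric is irreducible because $X$ spans $\PP^4$, and comparing degrees gives $X=\{q=f=0\}$. We must show that the quadric is smooth. If not, $q=ad-bc$ for linear forms $a,b,c,d$, where $a$ is proportional to neither $b$ nor $c$ (take $b=c$ in rank three). On $S$ write
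\[
\Div(a)=M+F,\qquad \Div(b)=M'+F,
\]
with $M,M',F$ effective and $M\neq M'$ without common components. Since $ad=bc$ on $S$, we get $\Div(c)=M+F'$ with $F'$ effective and $F'\ne F$. Thus $h^0(M)\ge2$ and $h^0(F)\ge2$. But $(M+F)\cdot L=6$, so $M$ or $F$ satisfies Lemma \ref{special}(ii), a contradiction.
\end{proof}

\section{Stability of complete intersections}\label{sec:GIT}

\subsection{The weight inequality}
Give the coordinates $x_0,\dots,x_n$ of $\PP^n$ integer weights $w_0,\dots,w_n$. For a nonzero form $f$, let $\ord_w(f)$ be the least weight of a monomial occurring in $f$.

\begin{proposition}\label{key}
Let $X=\{f_1=\dots=f_c=0\}\subset\PP^n$, $n=c+2$, be a complete intersection surface with at worst simple singularities. Assume that the degrees $d_j=\deg f_j$ satisfy $d_j\ge2$ and $\sum d_j=n+1$. If the weights are not all equal, then
\begin{equation}\label{ineq}
\sum_{j=1}^c\ord_w(f_j)<\sum_{i=0}^n w_i.
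\end{equation}
\end{proposition}

\begin{proof}
Order the coordinates so that $w_0\le\dots\le w_n$, and put
\[
\Pi_i=\{x_{i+1}=\dots=x_n=0\}\cong\PP^i.
\]
Let $k$ be the least index such that $X$ meets $\Pi_k$. Adding a constant to all the weights changes both sides of \eqref{ineq} by the same amount, so we may assume $w_k=0$. Write $m_j=\ord_w(f_j)$.

\smallskip
\noindent\emph{Case 1: $w_n=0$.}
For $1\le j\le k$ the equations have no common zero on $\Pi_{j-1}$, so at least $j$ of them do not vanish identically there. We can therefore number them so that $f_j|_{\Pi_{j-1}}\ne0$ for all $j\le k$. All weights are at most $0$. Hence $m_j\le d_jw_{j-1}\le2w_{j-1}$ for $j\le k$, and $m_j\le0$ for $j>k$. Since $w_k=\dots=w_n=0$ and $w_0<0$, we get
\[
\sum m_j\le2\sum w_i<\sum w_i.
\]

\smallskip
\noindent\emph{Case 2: $w_n>0$.}
Suppose that $\delta=\sum m_j-\sum w_i\ge0$. We work in the affine chart $x_k=1$, with coordinates $x_i$, $i\ne k$. Let $X_0$ be the part of $X$ in this chart. By the choice of $k$ there is a point $p\in X_0\cap\Pi_k$.

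Because $\sum d_j=n+1$, the Poincar\'e residue gives a global generator $\omega$ of $\omega_X$. On the smooth part of $X_0$ it satisfies
\begin{equation}\label{res}
dx_a\wedge dx_b=\pm\det\Bigl(\frac{\partial f_j}{\partial x_i}\Bigr)_{1\le j\le c,\ i\ne a,b,k}\;\omega
\end{equation}
for all distinct $a,b\neq k$. The singularities are simple, so $\omega$ extends to a regular two-form on the minimal resolution $S$ of $X$.

Embed $X_0\times\CC^*$ in $\CC^n\times\CC$ by
\[
(x,t)\mapsto(y,t),\qquad y_i=t^{-w_i}x_i,
\]
and let $Y$ be the normalization of the closure of the image. It is an irreducible affine threefold. The nonzero coordinates of $p$ have weights $w_i\le0$, so the image of $(p,t)$ has a limit as $t\to0$. Thus $t$ has a zero on $Y$, and so it vanishes along a prime divisor $E\subset Y$. The map $y\colon E\to\CC^n$ is finite, so its image is a surface. Hence we can choose $a,b$ with
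\begin{equation}\label{nonzero}
(dy_a\wedge dy_b)|_E\ne0.
\end{equation}

Since $Y$ is normal and $S$ is projective, the projection $\varphi\colon Y\dashrightarrow S$ is defined at a general point of $E$. The function $x_n$ is not identically zero on $X_0$, because $X$ lies in no hyperplane. However, $\varphi^*x_n=t^{w_n}y_n$ vanishes on $E$. So $E$ does not dominate $S$, and
\begin{equation}\label{zero}
(\varphi^*\omega)|_E=0.
\end{equation}

We now compare these two forms. By the definition of $m_j$,
\[
F_j(y,t)=t^{-m_j}f_j\bigl((t^{w_i}y_i)_i\bigr)\qquad(y_k=1)
\]
is a polynomial in $y$ and $t$. So $J=\det(\partial F_j/\partial y_i)_{i\ne a,b,k}$ is a regular function on $Y$. The chain rule gives $\partial f_j/\partial x_i=t^{m_j-w_i}\,\partial F_j/\partial y_i$, so the determinant in \eqref{res} equals $t^{\delta+w_a+w_b}J$. Also $dx_a\wedge dx_b\wedge dt=t^{w_a+w_b}\,dy_a\wedge dy_b\wedge dt$. Therefore \eqref{res} gives
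\[
\alpha\wedge dt=0,\qquad\text{where}\quad \alpha=dy_a\wedge dy_b\mp t^\delta J\,\varphi^*\omega .
\]
Near a general point of $E$, the threefold $Y$ is smooth, and $t=z^r$ for some $r\geq1$ and some local analytic coordinate $z$ defining $E$. The function $t^\delta J$ and the form $\alpha$ are regular there, because $\delta\ge0$. Then $\alpha\wedge dz=0$, so $\alpha|_E=0$. This contradicts \eqref{nonzero} and \eqref{zero}.
\end{proof}

\subsection{The numerical criterion}
By the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK94}, a point of $P$ is stable if and only if, for every nontrivial one-parameter subgroup $\lambda$ of $G$, a vector representing it has a nonzero component of negative weight. For the Grassmannian this vector is the Pl\"ucker vector.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $X\in\cU$. Choose coordinates $x_i$ that are eigenvectors of $\lambda$, with weights $w_i$. These have sum zero and are not all equal. By Proposition \ref{key}, any equations presenting $X$ as a complete intersection satisfy
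\begin{equation}\label{neg}
\sum\ord_w(f_j)<0.
\end{equation}

Let $\ell=3$. The equation $q$ of $Q$ is invariant, so $\ord_w(q)=0$. If the section of $\cO_Q(3)$ defining $X$ had no component of negative weight, it would lift to a cubic form $f$ with $\ord_w(f)\ge0$. This contradicts \eqref{neg}.

Let $\ell=4$. List the quadratic monomials in order of nondecreasing weight, and take a basis $f_1,f_2,f_3$ of the net in row echelon form. The Pl\"ucker coordinate of the three pivot monomials is nonzero. Its weight is $\sum\ord_w(f_j)$, which is negative by \eqref{neg}.
\end{proof}

\begin{remark}
With forms of top degree in place of two-forms, the same proof gives \eqref{ineq} for Calabi--Yau complete intersections with canonical singularities in any positive dimension.
\end{remark}

\subsection{The period map}
By part (1), $\cM_{2\ell}=\cU/G$ is a geometric quotient and an open subset of $\overline{\cM}_{2\ell}$.

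\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition \ref{models}, the period of the minimal resolution defines a $G$-invariant surjection $\cU\to\cF^\circ_{2\ell}$. Locally on $\cU$ in the analytic topology, the universal surface has a simultaneous minimal resolution after a finite surjective base change (Brieskorn; see \cite[\S 4.3]{KM98}). The period map is holomorphic after this base change, and hence on the manifold $\cU$ itself. It is algebraic on the dense open set of smooth surfaces, so it is a morphism. It descends to $\cM_{2\ell}$.

If two members of $\cU$ have the same period, their pairs $(S,L)$ are isomorphic by Theorem \ref{torelli}. By Proposition \ref{models} they are projectively equivalent. For $\ell=3$ the equivalence preserves $Q$, the only quadric through either surface, and the group of projective automorphisms of $Q$ is $SO(Q)$. So in both degrees the two members lie in one $G$-orbit. Thus $\cM_{2\ell}\to\cF^\circ_{2\ell}$ is a bijective morphism of irreducible varieties with normal target. By Zariski's main theorem it is an isomorphism.
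\end{proof}

\section{Comparison with the arithmetic compactification}\label{sec:Lo}
As in \cite{LT21}, the two compactifications are distinguished by the codimension of their boundaries. For the analogous question on quartic surfaces, see Laza and O'Grady \cite{LO16}.

\subsection{Looijenga's boundary}
Let
\[
\fE=\{e\in\Lambda\mid e^2=0,\ 1\le e\cdot h\le3\},\qquad H_e=e^\perp\cap V .
\]
By Lemma \ref{special}, $\cF^\circ_{2\ell}$ is the quotient by $\Gamma_{2\ell}$ of the complement in $\DD$ of the hyperplanes $\PP(H_e)$, $e\in\fE$. Looijenga attaches to this arrangement the projective variety $\widehat{\cF}_{2\ell}$, which contains $\cF^\circ_{2\ell}$ as a dense open set.

We need one feature of the construction (\cite[\S 7]{Lo03}; see also the review in \cite[\S 2.3]{She26}). Let $K\subset V$ be an intersection of hyperplanes $H_e$, of codimension $r\ge1$, such that $\PP(K)$ meets $\DD$. Then the boundary of $\widehat{\cF}_{2\ell}$ has a stratum which is the quotient of a dense open subset of $\PP(V/K)$ by a finite group. This stratum has dimension $r-1$.

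Li and Tian intersect seventeen hyperplanes, given by isotropic classes with mutual products $1$. We use classes of the same kind to reach $r=19$, and write them directly inside $\Lambda$.

\begin{lemma}\label{divisor}
The boundary $\widehat{\cF}_{2\ell}\setminus\cF^\circ_{2\ell}$ contains a divisor.
\end{lemma}

\begin{proof}
Give $\QQ^{22}$ an orthogonal basis $\eta_1,\eta_2,\eps_0,\eps_1,\dots,\eps_{19}$, in which the first three vectors have square $1$ and the others have square $-1$. The integral vectors with even coordinate sum form an even lattice of determinant $-4$. The vector $(\frac12,\dots,\frac12)$ has square $-4$ and pairs integrally with this lattice. Adjoining it gives an even overlattice of index two, which is unimodular of signature $(3,19)$. We take this as $\Lambda$. Put
\[
h=3\eps_0+\eps_1+\eps_2+\eps_3\quad(\ell=3),\qquad h=3\eps_0+\eps_1\quad(\ell=4),
\]
and
\[
e_0=\eps_0-\eps_{19},\qquad e_i=\eps_0+\eps_i\quad(1\le i\le19).
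\]
Then $h^2=2\ell$, and $h$ is primitive because $h\cdot(e_0-e_1)=1$. Each $e_i$ is isotropic with $e_i\cdot h\in\{2,3\}$, so it lies in $\fE$. The vectors $e_0,\dots,e_{19}$ have the same rational span as $\eps_0,\dots,\eps_{19}$. Therefore
\[
K=\bigcap_{i=0}^{19}H_{e_i}=\CC\eta_1\oplus\CC\eta_2 ,
\]
which has codimension $19$ in $V$. One of the two points $[\eta_1\pm\sqrt{-1}\,\eta_2]$ lies in $\DD$. So $K$ gives a boundary stratum of dimension $18$.
\end{proof}

\subsection{The GIT boundary}

\begin{lemma}\label{small}
The boundary $\overline{\cM}_{2\ell}\setminus\cM_{2\ell}$ contains no divisor.
\end{lemma}

\begin{proof}
Let $\Delta\subsetneq P$ be the closed set where the equations have a common zero at which their differentials are dependent. It contains $P\setminus\cU$. The group $G$ is transitive on $Q$, respectively $\PP^5$, so $\Delta=G\cdot\Delta_p$, where $\Delta_p$ is defined by the same condition at one fixed point $p$. For $\ell=3$, $\Delta_p$ is a linear subspace of $P$. For $\ell=4$, it consists of the nets spanned by one quadric singular at $p$ and two quadrics through $p$, so it is the image of an open subset of a vector space. As $G$ is connected, $\Delta$ is irreducible in both cases.

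Next, $\Delta$ meets $\cU$. Take a vector $v$ of square $-2$ in a hyperbolic plane inside $\Lambda_{2\ell}$. A very general period orthogonal to $v$ gives a pair $(S,L)$ with $\Pic(S)=\ZZ L\oplus\ZZ v$. All degrees on $S$ are multiples of $2\ell$, so this pair has a model $X\in\cU$ by Proposition \ref{models}. One of $\pm v$ is effective of degree zero, so the minimal resolution $S\to X$ contracts a curve and $X$ is singular.

It follows that $P\setminus\cU$ is a proper closed subset of $\Delta$, and has codimension at least two in $P$. A prime divisor of the normal variety $\overline{\cM}_{2\ell}$ is cut out by one equation near its general point. So its preimage under the surjection $P^{ss}\to\overline{\cM}_{2\ell}$ contains a divisor, and must meet $\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The variety $\overline{\cM}_{2\ell}$ is normal, projective and unirational. A resolution of it has irregularity zero, hence a finitely generated Picard group. The divisor class group $\Cl(\overline{\cM}_{2\ell})$ is a quotient of that group, so it is finitely generated too.

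Suppose that $\widehat{\cF}_{2\ell}\cong\overline{\cM}_{2\ell}$. By Lemma \ref{small} and part (2),
\[
\Cl(\widehat{\cF}_{2\ell})\cong\Cl(\overline{\cM}_{2\ell})\cong\Cl(\cM_{2\ell})\cong\Cl(\cF^\circ_{2\ell}).
\]
The restriction $\Cl(\widehat{\cF}_{2\ell})\to\Cl(\cF^\circ_{2\ell})$ is then a surjection between isomorphic finitely generated abelian groups, so it is injective. Hence the boundary divisor of Lemma \ref{divisor} is principal. But a nonzero effective divisor on a normal projective variety is never principal.
\end{proof}

\end{document}
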